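\documentclass[sigconf,screen,nonacm]{acmart}

\usepackage{mathtools}

\newcommand{\cat}[1]{\mathbb{#1}}
\newcommand{\eval}{\mathrm{eval}}
\newcommand{\lis}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Diff}{\mathbf{D}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Ord}{\mathcal{O}}

\begin{document}

\title{A short proof of Newton-Raphson convergence in Cartesian differential categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Galal and Lemay showed that, in a Cartesian closed differential category with least fixpoints and Taylor expansions, the Newton approximants converge to the least fixpoint from below. They also showed that the rate is quadratic when the map vanishes at the origin and its derivative is nilpotent. We derive both statements from a single identity, which writes each Kleene iterate as a partial Newton step plus a remainder. Dropping the remainder gives convergence, and the order to which it vanishes gives the rate. The proof uses neither of the two side conditions, and it does not use truncated subtraction, so these three hypotheses can be removed from the theorem.
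\end{abstract}

\settopmatter{printfolios=true}
\maketitle

\section{Introduction}

Least fixpoints give meaning to recursive programs, context-free grammars and combinatorial specifications. Kleene iteration always reaches them in the limit, but it can be slow. The Newton-Raphson method speeds it up by solving a linearized equation at each step, and it remains available for combinatorial species \cite{DLL,PSS} and for power series over continuous semi-rings \cite{EKL}.

Galal and Lemay \cite{GL} extended the method to Cartesian closed differential categories, where maps may be higher order and need not be given by coefficients. Their main theorem on it \cite[Theorem 8.2]{GL} assumes least fixpoints, Taylor expansions and a truncated subtraction $\ominus$, and has two parts. First, the Newton approximants $\Z_n$ form a chain whose supremum is the least fixpoint combinator $\Y$. Second, if $f : A \times X \to X$ satisfies $f(0,0)=0$ and its partial derivative in $X$ is nilpotent, then
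\[
d(\Z_{n+1}(f),\Y(f)) \leq d(\Z_n(f),\Y(f))^2
\]
for the Taylor metric $d$. In this paper, we give a simpler proof of both parts, which needs neither $\ominus$ nor the two conditions on $f$ (Theorem~\ref{thm:main}).

The idea is visible in ordinary calculus. Let $y$ be a fixpoint of a power series $F$, and expand $F$ around an approximation $z$ as
\[
F(z+h) = z + e + Jh + R(h),
\]
where $z+e=F(z)$, $J=F'(z)$, and $R$ collects the terms of degree at least two. The Newton step is $w = z+(1-J)^{-1}e$, and the textbook calculation gives $y-w=(1-J)^{-1}R(y-z)$. This calculation subtracts, and it uses that the linearized equation has only one solution. Neither is available in our setting. Instead, we apply $F$ to $z$ repeatedly and sort the terms as they appear:
\begin{equation}\label{eq:intro}
F^j(z) = z + (e+Je+\dots+J^{j-1}e) + r_j .
\end{equation}
The left side tends to $y$, and the right side without $r_j$ tends to $w$. Hence $w\leq y$. Every term of $r_j$ has passed through $R$, so $r_j$ vanishes to twice the order of $e$. Hence the rate is quadratic.

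\textbf{Outline:} Section~\ref{sec:background} fixes the setting. Section~\ref{sec:order} proves two elementary lemmas on Taylor monomials. Section~\ref{sec:newton} proves (\ref{eq:intro}) and deduces the theorem. Section~\ref{sec:example} gives an example without nilpotency in which the bound is attained, and Section~\ref{sec:conclusion} records where each assumption is used.

\textbf{Related works:} Esparza, Kiefer and Luttenberger \cite{EKL} proved convergence over $\omega$-continuous semi-rings. We borrow their device of replacing $F(z)-z$ by any $e$ with $z+e=F(z)$. Bounding partial Newton steps by Kleene iterates is also not new: it occurs in \cite{EKL}, and as an inequality in the proof of \cite[Lemma 8.1]{GL}. In \cite{GL} the rate is then treated by a separate calculation, which uses the laws of $\ominus$ and nilpotency to bound $y\ominus w$. Our contribution is to keep the comparison as an equality, so that it also yields the rate and the second calculation disappears. We include the order estimates needed to pass to the metric, which \cite{GL} leaves implicit.

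Quadratic convergence for well-founded systems of species is due to D\'ecoste, Labelle and Leroux \cite{DLL} and to Pivoteau, Salvy and Soria \cite{PSS}. For algebraic systems over semi-rings, Newton approximants are sums over derivation trees of bounded dimension \cite{EKL07,LS}. A tree of dimension $n$ has at least $2^n$ leaves, so in that case a bound like Corollary~\ref{cor:rate} already follows without nilpotency. That argument requires an expansion of $f$ into monomials in finitely many variables, which we do not have. The Taylor metric is studied by Lemay in \cite{Lemay}.

\textbf{Conventions:} A chain is an increasing sequence. A function between ordered sets is continuous if it is monotone and preserves suprema of chains. We write $A\Rightarrow X$ for the internal hom, $\eval$ for evaluation and $\lambda$ for currying. No result of \cite{GL} is used in the proofs.

\section{Cartesian Differential Categories}\label{sec:background}

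This section collects the structure that the theorem refers to. The full axioms can be found in \cite{BCS,BEM}.

In a \textbf{Cartesian differential category} \cite{BCS}, hom-sets are commutative monoids, sums are preserved by pre-composition and by projections, and each map $u:A\to X$ has a derivative $\Diff[u]:A\times A\to X$. We use the term calculus of \cite[Section 4]{BCS}, in which the first and higher derivatives are written
\[
\frac{\dd u(x)}{\dd x}(a)\cdot b
\qquad\text{and}\qquad
\frac{\dd^n u(x)}{\dd x^n}(a)\cdot(b_1,\dots,b_n).
\]
A map $g(a,x)$ is \textbf{linear} in $x$ if $\frac{\dd g(a,v)}{\dd v}(x)\cdot b=g(a,b)$. It is then additive in $x$, and in particular $g(a,0)=0$. We need only the usual rules of calculus \cite{BCS,GarnerLemay}:
\begin{itemize}
\item differentiation is additive and satisfies the chain rule;
\item a total derivative is the sum of the partial derivatives;
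\item partial derivatives commute with each other, and with substitution for the variables held fixed;
\item the $n$-th derivative is linear in each $b_i$.
\end{itemize}
A \textbf{Cartesian closed differential category} is one that is Cartesian closed and whose evaluation maps are linear in the function argument.

Throughout, $\cat{C}$ is a Cartesian closed differential category satisfying the following two assumptions from \cite[Section 8.1]{GL}.
\begin{description}
\item[{\bf [A.1]}] Each hom-set is an $\omega$-cpo under the \textbf{natural order}, in which $u\leq v$ means that $u+h=v$ for some $h$. Composition and addition are continuous. Infinite sums denote suprema of partial sums.
\item[{\bf [A.2]}] Hom-sets are $\QQ_{\geq0}$-modules, and every map $u$ satisfies the \textbf{Taylor formula}
\[
u(a+b)=\sum_{n\geq0}\frac{1}{n!}\,\frac{\dd^n u(x)}{\dd x^n}(a)\cdot(b,\dots,b).
\]
\end{description}
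Pairing and currying are isomorphisms of monoids, since they are bijections whose inverses, given by the projections and by $\eval$, are additive. They are therefore isomorphisms for the natural order, and so they are continuous.

\section{Taylor Monomials and Vanishing}\label{sec:order}

We now make precise what it means for a map to be small, and show that orders of vanishing add under multilinear maps.

\begin{definition}
The $n$-th \textbf{Taylor monomial} of $u:A\to X$ is the map $\M_n(u):A\to X$ given by
\[
\M_n(u)(b)=\frac{\dd^n u(x)}{\dd x^n}(0)\cdot(b,\dots,b).
\]
We write $u\equiv_k v$ if $\M_n(u)=\M_n(v)$ for all $n<k$. The \textbf{Taylor metric} is $d(u,v)=\inf\{2^{-k}\mid u\equiv_k v\}$. We say that $u$ \textbf{vanishes to order $k$}, and write $u\in\Ord_k$, if $u\equiv_k0$.
\end{definition}

This is the metric of \cite[Section 8.2]{GL}. Note that $d(u,v)\leq2^{-k}$ if and only if $u\equiv_k v$.

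\begin{lemma}\label{lem:cont}
Each $\M_n$ is additive and continuous. Consequently:
\begin{enumerate}
\item[(i)] if $u\leq v\leq w$ and $u\equiv_k w$, then $u\equiv_k v\equiv_k w$;
\item[(ii)] $\Ord_k$ is closed under multiplication by $\frac{1}{n!}$, countable sums and suprema of chains.
\end{enumerate}
\end{lemma}
\begin{proof}
Additivity is inherited from differentiation. For continuity, define $E_n:(A\Rightarrow X)\times A\to X$ by
\[
E_n(g,b)=\frac{\dd^n\,\eval(g,x)}{\dd x^n}(0)\cdot(b,\dots,b).
\]
Substituting the constant $\lambda x.u(x)$ for $g$ gives
\[
\M_n(u)=E_n\circ\lis{\lambda(u\circ\pi_2),1_A}.
\]
This is continuous in $u$, because composition, currying and pairing are. Then (i) follows from monotonicity, and (ii) from additivity, continuity and $\frac{1}{n!}u\leq u$.
\end{proof}

\begin{lemma}\label{lem:leibniz}
Let $B(a,x_1,\dots,x_m)$ be linear in each $x_i$, and let $u_i\in\Ord_{k_i}$ be maps with domain $A$. Then $B\circ\lis{1_A,u_1,\dots,u_m}$ vanishes to order $k_1+\dots+k_m$.
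\end{lemma}
\begin{proof}
This is the Leibniz rule. Let $\partial$ denote differentiation in $a$ along a fixed direction $b$, so that $\M_n(u)(b)=(\partial^n u)(0)$. As partial derivatives commute, $\partial B$ is again linear in each $x_i$. By the chain rule and linearity, applying $\partial$ to $B(a,u_1(a),\dots,u_m(a))$ gives
\[
(\partial B)(a,u_1,\dots,u_m)+\sum_i B(a,u_1,\dots,\partial u_i,\dots,u_m).
\]
So the $n$-th derivative is a finite sum of terms
\[
(\partial^{n_0}B)(a,\partial^{n_1}u_1,\dots,\partial^{n_m}u_m),
\qquad n_0+\dots+n_m=n.
\]
If $n<k_1+\dots+k_m$, each term has $n_i<k_i$ for some $i\geq1$. At $a=0$ that linear argument is $\M_{n_i}(u_i)(b)=0$, so the term is $0$.
\end{proof}

Since $1_A\in\Ord_1$, taking every $u_i=1_A$ shows that $\M_n(u)\in\Ord_n$. The Taylor formula at $0$ therefore splits any map as
\begin{equation}\label{eq:split}
u=\sum_{n<k}\frac{\M_n(u)}{n!}+u_{\geq k},
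\qquad
u_{\geq k}:=\sum_{n\geq k}\frac{\M_n(u)}{n!}\in\Ord_k,
\end{equation}
and the tail $u_{\geq k}$ is additive in $u$.

\section{Newton-Raphson Iteration}\label{sec:newton}

Fix any map $f:A\times X\to X$. Let $F$ be the continuous function on $\cat{C}(A,X)$ given by $F(u)=f\circ\lis{1_A,u}$. Its least fixpoint is
\[
y=\bigvee_j F^j(0).
\]

\subsection{Newton approximants}

For $z,h:A\to X$, define maps $J_z(h),R_z(h):A\to X$ by
\begin{align*}
J_z(h)(a)&=\frac{\dd f(a,v)}{\dd v}(z(a))\cdot h(a),\\
R_z(h)(a)&=\sum_{m\geq2}\frac{1}{m!}\,\frac{\dd^m f(a,v)}{\dd v^m}(z(a))\cdot(h(a),\dots,h(a)).
\end{align*}
The function $J_z$ is additive and continuous. The Taylor formula for $f$ at $(a,z(a))$, with increment $(0,h(a))$, reads
\begin{equation}\label{eq:taylor}
F(z+h)=F(z)+J_z(h)+R_z(h).
\end{equation}
Applying Lemma~\ref{lem:leibniz} to each term, and then Lemma~\ref{lem:cont}(ii), we get for every $k$:
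\begin{equation}\label{eq:orders}
J_z(\Ord_k)\subseteq\Ord_k
\qquad\text{and}\qquad
R_z(\Ord_k)\subseteq\Ord_{2k}.
\end{equation}
The least solution of $s=e+J_z(s)$ is
\begin{equation}\label{eq:star}
J_z^*(e)=\bigvee_j s_j,
\qquad s_0=0,\quad s_{j+1}=e+J_z(s_j),
\end{equation}
and it is monotone in $e$. This is the repetition operator of \cite{GL}.

\begin{definition}
A \textbf{residual} of $z:A\to X$ is a map $e$ such that $z+e=F(z)$. A sequence of \textbf{Newton approximants} for $f$ is given by
\[
z_0=0,\qquad z_{n+1}=z_n+J_{z_n}^*(e_n),
\]
where $e_n$ is any residual of $z_n$.
\end{definition}

The approximants of \cite{GL} are the case $e_n=F(z_n)\ominus z_n$, where $u\ominus v$ is the least $h$ with $u\leq v+h$.\footnote{We subtract after substituting $z_n$, as the proofs in \cite{GL} do. The order of these operations matters: for power series $x^2\ominus x=x^2$, whose value at $1$ is not $1\ominus1$.} This is a residual as soon as some residual $e$ exists, because then $e_n\leq e$, and so $F(z_n)\leq z_n+e_n\leq z_n+e=F(z_n)$.

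\subsection{Convergence and its rate}

The whole argument rests on the following identity.

\begin{lemma}\label{lem:key}
Let $z\leq y$ have a residual $e$, let $s_j$ be as in (\ref{eq:star}), and put
\[
r_0=0,\qquad r_{j+1}=J_z(r_j)+R_z(s_j+r_j).
\]
Then
\begin{equation}\label{eq:key}
F^j(z)=z+s_j+r_j
\end{equation}
for all $j$, and these maps form a chain with supremum $y$.
\end{lemma}
\begin{proof}
The case $j=0$ is trivial, and (\ref{eq:taylor}) gives the inductive step:
\[
F(z+s_j+r_j)=z+\underbrace{e+J_z(s_j)}_{s_{j+1}}+\underbrace{J_z(r_j)+R_z(s_j+r_j)}_{r_{j+1}}.
\]
The iterates increase because $z\leq F(z)$. Their supremum is $y$ because $F^j(0)\leq F^j(z)\leq y$.
\end{proof}

\begin{proposition}\label{prop:step}
Let $z\leq y$ have a residual $e$, and let $w=z+J_z^*(e)$. Then:
\begin{enumerate}
\item[(i)] $F(z)\leq w\leq y$, and $w$ has a residual;
\item[(ii)] if $z\equiv_k y$, then $w\equiv_{2k}y$.
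\end{enumerate}
\end{proposition}
\begin{proof}
(i) Dropping $r_j$ from (\ref{eq:key}) and taking suprema gives $w\leq y$. With $s=J_z^*(e)$, we have $w=z+e+J_z(s)=F(z)+J_z(s)$. So $F(z)\leq w$, and $F(w)=w+R_z(s)$ by (\ref{eq:taylor}).

(ii) Suppose first that $e\in\Ord_k$. By (\ref{eq:orders}) and induction on $j$, we have $s_j\in\Ord_k$ and $r_j\in\Ord_{2k}$. So (\ref{eq:key}) gives $F^j(z)\equiv_{2k}z+s_j$. Taking suprema, by continuity of the $\M_n$, gives $y\equiv_{2k}w$.

In general, $z\leq z+e\leq y$ and $z\equiv_k y$ force $z+e\equiv_k z$. By (\ref{eq:split}),
\[
z+e=\sum_{n<k}\frac{\M_n(z)}{n!}+z_{\geq k}+e_{\geq k}=z+e_{\geq k}.
\]
Thus $e_{\geq k}$ is also a residual of $z$, and it lies in $\Ord_k$. By the first case, $w'=z+J_z^*(e_{\geq k})$ satisfies $w'\equiv_{2k}y$. Since $e_{\geq k}\leq e$, we have $w'\leq w\leq y$, and Lemma~\ref{lem:cont}(i) gives $w\equiv_{2k}y$.
\end{proof}

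Iterating this step gives our main result.

\begin{theorem}\label{thm:main}
Let $\cat{C}$ be a Cartesian closed differential category satisfying \textbf{[A.1]} and \textbf{[A.2]}, and let $f:A\times X\to X$ be any map, with least fixpoint $y$. Then each Newton approximant has a residual, so the sequence is defined. For every choice of residuals:
\begin{enumerate}
\item the $z_n$ form a chain with $F^n(0)\leq z_n\leq y$ and $\bigvee_n z_n=y$;
\item $d(z_{n+1},y)\leq d(z_n,y)^2$ for all $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
The map $z_0=0$ lies below $y$ and has the residual $F(0)$. By Proposition~\ref{prop:step}(i) and induction, every $z_n$ has a residual and $z_n\leq F(z_n)\leq z_{n+1}\leq y$. A second induction gives $F^n(0)\leq z_n$, and (1) follows. By Proposition~\ref{prop:step}(ii), $d(z_n,y)\leq2^{-k}$ implies $d(z_{n+1},y)\leq2^{-2k}$ for every $k$, which is (2).
\end{proof}

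This contains \cite[Theorem 8.2]{GL}. For $f=\eval:(X\Rightarrow X)\times X\to X$, the map $y$ is the combinator $\Y$, and the $z_n$ computed with $\ominus$ are the $\Z_n$. So (1) says that the $\Z_n$ form a chain below $\Y$ with supremum $\Y$. For a general $f$, one may read $\Z_n(f)$ either as the approximant computed from $f$ with $\ominus$, or as $\Z_n\circ\lambda(f)$. Both readings give Newton approximants in our sense, the latter because pre-composition with $\lambda(f)$ preserves sums, suprema and partial derivatives in $X$. So (2) gives the quadratic rate in either case.

The condition $f(0,0)=0$ serves only to provide a good starting point.

\begin{corollary}\label{cor:rate}
If $f(0,0)=0$, then $d(z_n,y)\leq2^{-2^n}$ for all $n$.
\end{corollary}
\begin{proof}
If $u(0)=0$ then $F(u)(0)=f(0,0)=0$, so $F$ preserves $\Ord_1$. Hence $y\in\Ord_1$ by Lemma~\ref{lem:cont}(ii), that is, $d(z_0,y)\leq\frac12$. Now apply Theorem~\ref{thm:main}(2).
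\end{proof}

\section{Example}\label{sec:example}

In the weighted relational model over $[0,\infty]$ \cite{LMMP}, maps between finite sets are tuples of power series with coefficients in $[0,\infty]$. Consider
\[
f(a,x)=a+\tfrac12x+x^2.
\]
Here $J_z$ is multiplication by $\frac12+2z$, which is not nilpotent, even at the origin. The series
\[
\tfrac14\bigl(1-\sqrt{1-16a}\bigr)=2a+8a^2+64a^3+\cdots
\]
is a fixpoint with finite non-negative coefficients. It bounds $y$ and all the $z_n$, so we may calculate in $\RR[[a]]$. There it is the only fixpoint with zero constant term, so it equals $y$. Since $R_z(h)=h^2$, we find
\[
y-z_{n+1}=\frac{(y-z_n)^2}{\frac12-2z_n}.
\]
Therefore $d(z_n,y)=2^{-2^n}$ exactly, and the exponent in Theorem~\ref{thm:main} cannot be improved. By contrast, the coefficient of $a$ in $F^j(0)$ is $2-2^{1-j}$, so $d(F^j(0),y)=\frac12$ for all $j$. In this example Kleene iteration does not converge in the Taylor metric at all.

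\section{Conclusion and Future Work}\label{sec:conclusion}

We obtained both the convergence of Newton-Raphson iteration and its quadratic rate from the identity (\ref{eq:key}), with no condition on the map $f$. The closed structure entered only through the continuity of $\M_n$ in Lemma~\ref{lem:cont}. So part (1) of Theorem~\ref{thm:main} holds in any Cartesian differential category satisfying \textbf{[A.1]} and \textbf{[A.2]}, and part (2) holds there whenever $\Diff$ is continuous. The natural order entered only through the continuity of pairing and currying. It may be replaced by any $\omega$-cpo enrichment with least element $0$ for which these two operations and addition are continuous.

It would be interesting to know whether the continuity of $\Diff$ follows from \textbf{[A.1]} and \textbf{[A.2]} without closedness, and whether an analogue of (\ref{eq:key}) holds for coherent differentiation, where addition is only partially defined.

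\end{document}
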